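\documentclass[nofootinbib,reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Spherical symmetry in $f(T)$ gravity:\\
the general vacuum solution and the instability of static ones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Astrophysical tests of $f(T)$ gravity rely on static spherically symmetric vacuum solutions. We drop the assumption of staticity and integrate the vacuum equations for the most general real spherically symmetric tetrad and an arbitrary function $f$. The Bianchi identities leave only a single quadrature to be done. The generic solution contains two free functions of one variable and has no Killing vector commuting with rotations, so that Birkhoff's theorem fails. We then prove that every static solution with non-constant $f_T$ is unstable. At areal radius $r$ the growth rate is at least $1/r$ whatever the function $f$, and it tends to $\sqrt2/r$ in a Schwarzschild-like weak field. In the latter case, among others, arbitrarily small localised perturbations end in a singularity after a finite proper time.
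\end{abstract}

\maketitle

\section{\label{sec:intro} Introduction}

The difficulties of the standard cosmological model sustain a lively interest in modifications of general relativity. Among the most popular ones is $f(\mathbb T)$ gravity \cite{Ferraro:2006jd,Bengochea:2008gz,Review}, which can drive an accelerated expansion while keeping the field equations of second order. Such a model must also work around stars and planets, and its predictions there are computed from static spherically symmetric vacuum solutions \cite{DeBenedictis:2016,Bahamonde:2019zea}.

The consistency of the static problem was established by Golovnev and Guzm\'an \cite{GG}. They showed that Bianchi identities make its three equations compatible, and reduced them to one ordinary differential equation. Exact and perturbative solutions were studied further in Refs.~\cite{GG2,Pfeifer:2021,BGGSP}. It was also found that static solutions with real tetrads are singular at their would-be horizons \cite{DeBenedictis:2022,Coley:2025}.

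Much less is known when the fields may depend on time. It was recognised that the Schwarzschild metric is not the only spherical vacuum \cite{Review,Pfeifer:2021}, but the other half of Birkhoff's theorem, namely staticity, was proved for several classes of tetrads \cite{Meng:2011,Dong:2012,Tamanini:2012}. These classes do not include a radial boost. The most general spherically symmetric tetrad is known \cite{Hohmann:2019}, and its time-dependent field equations were written down by Coley, Landry, van den Hoogen and McNutt \cite{Coley:2024}, who split them into two branches; see also Refs.~\cite{BGGSP,Hoogen:2024}. They were then solved under an additional symmetry, static, Kantowski--Sachs or self-similar, and recent work continues along these lines \cite{Landry:2026}. To our knowledge, neither the general solution nor the stability of the static ones has been determined.

The purpose of this Letter is to settle both questions in vacuum, for every $f$. In the time-dependent problem the Bianchi identities remove two equations, and the remaining ones can be integrated explicitly. The level surfaces of $\mathbb T$ turn out to move independently of each other, much like the dust shells of the Lema\^itre--Tolman--Bondi (LTB) solution \cite{Bondi}. A static solution is one in which every shell is at rest in equilibrium, and we prove that this equilibrium is always unstable.

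We fix the conventions in Sec.~\ref{sec:mtg} and derive the spherically symmetric equations in Sec.~\ref{sec:ansatz}. Sec.~\ref{sec:bianchi} presents the Bianchi identities and a first integral. The general solution is obtained in Sec.~\ref{sec:general}, and the instability is proved in Sec.~\ref{sec:instab}. We conclude in Sec.~\ref{sec:concl}.

\section{\label{sec:mtg} Modified teleparallel gravity}

We use the signature $(+,-,-,-)$ and the normalisation of Ref.~\cite{GG}. The geometry is given by a coframe $E^a$, with dual frame $e_a$, and a flat metric-compatible spin connection. Let $K^a{}_b$ be the contortion one-form, that is the flat connection minus the Levi-Civita one. The torsion scalar is
\begin{equation}
\label{Tdef}
\mathbb T=\eta^{bd}\,(K^a{}_c\wedge K^c{}_b)(e_a,e_d),
\end{equation}
which is minus the Levi-Civita scalar curvature up to a divergence. The vacuum action is proportional to $\int d^4x\,E f(\mathbb T)$, with $E=\det E^a_\mu$. We take $f$ to be smooth, and all fields to be smooth and real.

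Let us denote
\begin{equation}
\Phi=f_T(\mathbb T),\qquad V=\mathbb T f_T-f .
\end{equation}
We always assume that the effective Planck mass does not vanish, $\Phi\neq0$. In a region of constant $\Phi$ the field equations are Einstein's equations with cosmological constant $V/2\Phi$, and the usual Birkhoff theorem applies to the metric. We therefore work where
\begin{equation}
\label{generic}
d\Phi=f_{TT}\,d\mathbb T\neq0 .
\end{equation}
There $V$ is locally a function of $\Phi$, the Legendre transform of $f$, with $V'(\Phi)=\mathbb T$ and $V''\neq0$. The theory then has the familiar scalar-torsion form
\begin{equation}
\label{action}
S\propto\int d^4x\,E\,\big(\Phi\,\mathbb T-V(\Phi)\big),
\end{equation}
in which $\Phi$ is varied independently. Its equation, $\mathbb T=V'(\Phi)$, is the same as $\Phi=f_T(\mathbb T)$. A prime will always denote the derivative of a function of one variable.

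\section{\label{sec:ansatz} Spherically symmetric ansatz}

Let $\bm n(\theta,\phi)$ be the radial unit vector of $\mathbb R^3$. With vanishing spin connection, the most general tetrad that is invariant under rotations, accompanied by the same constant rotation of the index $i=1,2,3$, is \cite{Hohmann:2019}
\begin{equation}
\label{tetrad}
E^0=u,\qquad E^i=n^i w+R\,\big(c\,d\bm n+s\,\bm n\times d\bm n\big)^i .
\end{equation}
Here $c=\cos\chi$ and $s=\sin\chi$, while the functions $R>0$, $\chi$ and the one-forms $u$, $w$ live on the two-dimensional surface of the time and radial coordinates. The metric is
\begin{equation}
ds^2=u^2-w^2-R^2d\Omega^2 .
\end{equation}
The static tetrad of Ref.~\cite{GG} is the case
\begin{equation}
\label{static}
u=A(r)dt,\quad w=B(r)dr,\quad R=r,\quad\chi=0 .
\end{equation}

We shall not choose coordinates yet. Set $\Sigma=u\wedge w$, and define the two-dimensional Levi-Civita connection $\varpi=\alpha u+\beta w$ by
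\begin{equation}
\label{struct}
du=-\varpi\wedge w,\qquad dw=-\varpi\wedge u .
\end{equation}
We also introduce $p$, $\Gamma$, $q$ and a one-form $\rho$ by
\begin{equation}
\begin{split}
dR&=p\,u+\Gamma w,\qquad q=\Gamma-c,\\
\rho&=dR-c\,w=p\,u+q\,w,
\end{split}
\end{equation}
together with the scalars
\begin{equation}
\label{Xsigma}
\begin{split}
X&=\Gamma^2-p^2=1-\frac{2m}{R},\\
\sigma&=q^2-p^2+s^2=1+X-2c\,\Gamma .
\end{split}
\end{equation}
The function $m$ is the Misner--Sharp mass \cite{MisnerSharp}.

It is easiest to compute $\mathbb T$ in the rotated coframe $u$, $w$, $v^2=R\,d\theta$, $v^3=R\sin\theta\,d\phi$. From now on $e_0$ and $e_1$ are the vectors dual to $u$ and $w$. The flat connection in this coframe has the components $\omega^2{}_1=(cv^2+sv^3)/R$, $\omega^3{}_1=(cv^3-sv^2)/R$ and $\omega^3{}_2=d\chi+\cos\theta\,d\phi$. Subtracting the Levi-Civita connection gives
\begin{equation}
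\label{contortion}
\begin{split}
&K^0{}_1=-\varpi,\quad K^0{}_{2}=-\frac{p\,v^2}{R},\quad K^0{}_{3}=-\frac{p\,v^3}{R},\\
&K^2{}_1=\frac{sv^3-qv^2}{R},\quad K^3{}_1=-\frac{qv^3+sv^2}{R},
\end{split}
\end{equation}
and $K^3{}_2=d\chi$. Eq.~\eqref{Tdef} then yields
\begin{equation}
\label{T}
\tfrac12R^2\,\mathbb T=\sigma+2R\,\big(\alpha q-\beta p+s\,e_1(\chi)\big).
\end{equation}
For the tetrad \eqref{static} this is the torsion scalar of Ref.~\cite{GG}. Using \eqref{struct}, it can be rewritten as
\begin{equation}
\tfrac12R^2\,\mathbb T\,\Sigma=(1+X)\Sigma+2R\,\varpi\wedge dR+2\,d(Rc\,u).
\end{equation}

Since the rotation group is compact, the field equations for the tetrad \eqref{tetrad} are equivalent to the Euler--Lagrange equations of the reduced action \cite{Palais}. After an integration by parts, the reduced Lagrangian is
\begin{equation}
\label{lagr}
\begin{split}
L={}&\Phi\,\big[(1+X)\Sigma+2R\,\varpi\wedge dR\big]\\
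&-2Rc\,d\Phi\wedge u-\tfrac12R^2V\,\Sigma .
\end{split}
\end{equation}
Variation of $\chi$ gives
\begin{equation}
\label{chieq}
s\,d\Phi\wedge u=0 .
\end{equation}
To vary $u$ and $w$ we use
\begin{equation*}
\begin{split}
\delta(X\Sigma)&=2(\Gamma\delta u+p\,\delta w)\wedge dR-X\delta\Sigma,\\
\delta\varpi\wedge dR&=-p\,(d\delta w+\varpi\wedge\delta u)-\Gamma(d\delta u+\varpi\wedge\delta w),
\end{split}
\end{equation*}
the second of which follows from \eqref{struct}. Up to an exact form, $\delta L=2\Phi R\,(\mathcal E_u\wedge\delta u+\mathcal E_w\wedge\delta w)$, and the equations are
\begin{eqnarray}
\mathcal E_u&\equiv&d\Gamma-p\,\varpi+q\,\frac{d\Phi}{\Phi}-F\,w=0,\label{Eu}\\
\mathcal E_w&\equiv&dp-\Gamma\varpi+p\,\frac{d\Phi}{\Phi}+F\,u=0,\label{Ew}
\end{eqnarray}
where
\begin{equation}
F=\frac{m}{R^2}-\frac{RV}{4\Phi}.
\end{equation}
In the static case \eqref{static}, Eqs.~\eqref{Eu} and \eqref{Ew} are the temporal and the radial equation of Ref.~\cite{GG}. Two more equations come from varying $R$ and $\Phi$. We shall not need their explicit form.

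\section{\label{sec:bianchi} Bianchi identities and the mass function}

Let $\mathcal E_R$ and $\mathcal E_\Phi$ be the variational derivatives of $L$ with respect to $R$ and $\Phi$. Suppose that Eqs.~\eqref{chieq}--\eqref{Ew} hold. The variation of the action under a compactly supported diffeomorphism $\xi$ is then the integral of $\mathcal E_R\,\xi(R)+\mathcal E_\Phi\,\xi(\Phi)$. It vanishes for every $\xi$, so that
\begin{equation}
\label{bianchi}
\mathcal E_R\,dR+\mathcal E_\Phi\,d\Phi=0 .
\end{equation}
This is the Bianchi identity of Ref.~\cite{GG} in scalar-torsion variables. For static fields $dR$ and $d\Phi$ are parallel, and it removes one equation. When $d\Phi\wedge dR\neq0$ it removes two: both the angular equation and the relation $\Phi=f_T(\mathbb T)$ become automatic.

Two combinations of the remaining equations are very simple. First, $d(dR)=0$ and \eqref{struct} imply
\begin{equation}
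\label{id1}
\mathcal E_w\wedge u+\mathcal E_u\wedge w=\frac{d\Phi}{\Phi}\wedge\rho .
\end{equation}
The conditions $d\Phi\wedge\rho=0$ and \eqref{chieq} are the two antisymmetric field equations of Ref.~\cite{Coley:2024}.

Second, $\varpi$ drops out of
\begin{equation*}
\Gamma\mathcal E_u-p\,\mathcal E_w=\tfrac12dX+(\Gamma q-p^2)\frac{d\Phi}{\Phi}-F\,dR ,
\end{equation*}
and $\Gamma q-p^2=\sigma/2-m/R$ by \eqref{Xsigma}. In terms of
\begin{equation}
\label{Mdef}
M=\Phi\,m-\frac{VR^3}{12}
\end{equation}
this combination reads
\begin{equation}
\label{id2}
\Phi R\,(p\,\mathcal E_w-\Gamma\mathcal E_u)=dM-\Big(\frac{R\sigma}{2}-\frac{V'R^3}{12}\Big)d\Phi .
\end{equation}
In general relativity $d\Phi=0$, and we would recover the constant Schwarzschild mass. Here we learn instead that $M$ is locally a function of $\Phi$, and that
\begin{equation}
\label{msigma}
m=\frac{M(\Phi)}{\Phi}+\frac{VR^3}{12\Phi},\qquad
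\sigma=\frac{2M'(\Phi)}{R}+\frac{V'R^2}{6}.
\end{equation}
Conversely, Eqs.~\eqref{msigma} make \eqref{id2} vanish. With \eqref{Xsigma} they give
\begin{equation}
\label{cGamma}
c\,\Gamma=1-\frac aR-bR^2,
\end{equation}
where
\begin{equation}
\label{ab}
a=\frac{(\Phi M)'}{\Phi},\qquad b=\frac{(\Phi V)'}{12\Phi}=\frac{2\mathbb Tf_T-f}{12f_T}.
\end{equation}
Once $M(\Phi)$ is given, $m$, $X$, $\sigma$, $F$ and $c\,\Gamma$ are thus explicit functions of $\Phi$ and $R$. Denoting their partial derivatives by subscripts, we note that
\begin{equation}
\label{partials}
X_R=2F,\qquad m_\Phi=\frac{R}{\Phi}\Big(\frac\sigma2-\frac mR\Big).
\end{equation}
We shall also use that $V/\Phi$ is not constant on any interval, because $V''\neq0$. In particular, $m_\Phi$ does not vanish on any open set of the $(\Phi,R)$ plane.

\section{\label{sec:general} General solution}

By \eqref{chieq}, either $s=0$ or $d\Phi\wedge u=0$. In the first two subsections we assume $d\Phi\wedge dR\neq0$ and take $\Phi$ and $R$ as coordinates. The third one deals with the opposite case.

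\subsection{The branch $\sin\chi=0$}

We may set $c=1$, since the constant reflection $E^i\to-E^i$ sends $(w,\chi)$ to $(-w,\chi+\pi)$. Eqs.~\eqref{Xsigma} and \eqref{cGamma} give
\begin{equation}
\label{qp}
q=-\frac aR-bR^2,\qquad \Gamma=1+q,\qquad p^2=q^2-\sigma .
\end{equation}
From $p^2=\Gamma^2-X$ and \eqref{partials} we have
\begin{equation}
\label{pder}
\tfrac12(p^2)_R=\Gamma q_R-F,\quad \tfrac12(p^2)_\Phi=\Gamma q_\Phi+\frac{\sigma+q}{\Phi}.
\end{equation}

By \eqref{id1}, $\rho=h\,d\Phi$ for some function $h$. Then $p\,\Sigma=\rho\wedge w=h\,d\Phi\wedge dR$, so that $p$ and $h$ vanish together. They cannot do so on an open set, where we would have $\rho=0$, hence $\sigma=0$ and $V'\equiv0$. Where $p\neq0$ we write $h=py$, and solve $w=dR-\rho$ and $dR=pu+\Gamma w$ for the one-forms:
\begin{equation}
\label{solI}
u=\Gamma y\,d\Phi-\frac qp\,dR,\qquad w=dR-p\,y\,d\Phi .
\end{equation}
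Note that $\Sigma=y\,d\Phi\wedge dR$ and $e_0(\Phi)=1/y$.

For any $y\neq0$ these forms make both \eqref{id1} and \eqref{id2} vanish, which means that
\begin{equation}
\label{left}
\mathcal E_w=\frac\Gamma p\,\mathcal E_u,\qquad \mathcal E_u\wedge(\Gamma u+p\,w)=0 .
\end{equation}
As $u$ and $\Gamma u+pw$ are independent, the only equation left is $\mathcal E_u\wedge u=0$. By \eqref{struct},
\begin{equation*}
\mathcal E_u\wedge u=d\Gamma\wedge u+p\,dw+\frac q\Phi\,d\Phi\wedge u+F\Sigma .
\end{equation*}
Its coefficient of $d\Phi\wedge dR$ is
\begin{equation*}
p^2y_R+(pp_R-\Gamma q_R+F)\,y-\frac{qD}{p},\qquad D\equiv q_\Phi+\frac q\Phi .
\end{equation*}
The bracket vanishes by \eqref{pder}, and we obtain
\begin{equation}
\label{yI}
y=y_0(\Phi)+\int^R\frac{q\,D}{p^3}\,dR ,
\end{equation}
with the integral taken at fixed $\Phi$. All the other field equations hold by \eqref{bianchi}. The metric is
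\begin{equation}
\label{metricI}
ds^2=Xy^2d\Phi^2-\frac{2(\sigma+q)y}{p}\,d\Phi\,dR+\frac{\sigma}{p^2}\,dR^2-R^2d\Omega^2 .
\end{equation}

As a check of the Bianchi argument, we can compute $\mathbb T$ directly. Eqs.~\eqref{solI} and \eqref{pder} give
\begin{multline*}
\varpi\wedge\rho=-p\,dw-q\,du\\
=\Big[\tfrac12\sigma_R\,y+(\sigma+q)\Big(y_R-\frac{qD}{p^3}\Big)\Big]d\Phi\wedge dR .
\end{multline*}
Since $\varpi\wedge\rho=(\alpha q-\beta p)\Sigma$, Eq.~\eqref{T} becomes $\frac12R^2\mathbb T=(R\sigma)_R=\frac12R^2V'$, as it should.

\subsection{The branch $\sin\chi\neq0$}

Now $u$ is proportional to $d\Phi$, and $d\Phi\wedge\rho=0$ forces $q=0$, that is $\Gamma=c$. Hence
\begin{equation}
\label{cpII}
c^2=1-\frac aR-bR^2,\qquad p^2=c^2-X=\frac mR-\frac\sigma2 .
\end{equation}
Independence of $\Phi$ and $R$ means $c\neq0$. By \eqref{partials}, $p^2=-\Phi m_\Phi/R$, which does not vanish on an open set. Defining $y$ again by $\Sigma=y\,d\Phi\wedge dR$, we have
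\begin{equation}
\label{solII}
u=c\,y\,d\Phi,\qquad w=\frac{dR}{c}-p\,y\,d\Phi .
\end{equation}
The vanishing of \eqref{id1} and \eqref{id2} now says that $\mathcal E_u=p\,\mathcal E_w/c$ and $\mathcal E_w\wedge(cu+pw)=0$. It remains to impose $\mathcal E_w\wedge w=0$, which reads
\begin{equation*}
\frac1c\Big(p_\Phi+\frac p\Phi\Big)+(pp_R-cc_R+F)\,y-c^2y_R=0 .
\end{equation*}
The coefficient of $y$ vanishes because $X_R=2F$. Therefore
\begin{equation}
\label{yII}
y=y_0(\Phi)+\int^R\frac{(\Phi p)_\Phi}{\Phi\,c^3}\,dR ,
\end{equation}
and \eqref{bianchi} again takes care of the rest.

\subsection{Solutions with an extra symmetry}

If $d\Phi\wedge dR=0$ on an open set, then $R$, $X$, $F$ and $c\,\Gamma$ are functions of $\Phi$ alone.

For $c=1$, the form $w=dR-\rho$ is proportional to $d\Phi$, and so $p=0$. The function $\Gamma$ cannot vanish on an interval: $R$ would be constant, $m=R/2$, and \eqref{Ew} would give $F=0$, making $V/\Phi$ constant. Thus $r=R$ is a coordinate and $w=B(r)dr$ with $B=1/\Gamma$. Eq.~\eqref{Ew} gives $\varpi=FB\,u$, so that $du=FB^2dr\wedge u$ and $u=A(r)dt$ with $A'/A=FB^2$. This is the static tetrad \eqref{static}, with either sign of $B$.

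For $s\neq0$, the form $dR$ is proportional to $u$, and so $c=\Gamma=0$ and $p^2=-X$. The same argument, with \eqref{Eu} in place of \eqref{Ew}, shows that $p$ does not vanish on an interval. Then $u=dR/p$ and $\varpi=-Fw/p$, so that $w$ is a function of $R$ times the differential of a spatial coordinate. This is a Kantowski--Sachs geometry. Both classes are governed by ordinary differential equations which have been studied before \cite{GG,Coley:2024,Hoogen:2024}.

\subsection{Summary and first consequences}

We have proved the following classification.

\emph{Consider a real spherically symmetric vacuum solution in a region where $f_T\neq0$ and $df_T\neq0$. Near every point of an open dense subset, it is either static, or of Kantowski--Sachs type, or given by Eqs.~\eqref{qp}, \eqref{solI}, \eqref{yI}, or given by Eqs.~\eqref{cpII}--\eqref{yII}. Conversely, for any $f$ with $f_Tf_{TT}\neq0$ and any smooth $M(\Phi)$ and $y_0(\Phi)$, the last two families solve all the field equations wherever $p^2>0$ and $y\neq0$, with $0<c^2<1$ in the last one.}

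The two free functions cannot be removed by a change of coordinates, since they express the scalars $m$ and $e_0(\Phi)$ in terms of the scalars $\Phi$ and $R$. They amount to one local degree of freedom in the spherical sector, where general relativity has none. Extra modes are expected from Hamiltonian analyses \cite{Li:2011rn,Ferraro:2018tpu,Blagojevic:2020}, although they are absent from linear perturbations of the usual flat cosmologies \cite{Golovnev:2018wbh}.

The time dependence is present in the metric itself. A Killing vector which commutes with rotations has no angular components, and it preserves both $R$ and $m$. In the two new families $dm\wedge dR=m_\Phi\,d\Phi\wedge dR$ is non-zero on a dense set, so such a vector must vanish. Hence Birkhoff's theorem fails for every nonlinear $f$. The tetrads of Refs.~\cite{Meng:2011,Dong:2012,Tamanini:2012} have $p=0$ from the outset, which is why these solutions were not seen there.

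Nothing special happens to \eqref{solI} at $X=0$, as long as $\Gamma\neq0$. This can be arranged at any given point by choosing the values of $M$ and $M'$. The solution then crosses a marginally trapped sphere with a smooth tetrad and finite torsion, in contrast with the static case \cite{Coley:2025}.

Finally, the quadrature is elementary for $M=0$ and $b\neq0$. For any $f$ one finds the exact solution \eqref{solI} with
\begin{equation}
\begin{split}
q&=-bR^2,\qquad p=R\sqrt{b^2R^2-\mathbb T/6},\\
y&=y_0(\Phi)-\frac{(\Phi b)'}{\Phi b\,\sqrt{b^2R^2-\mathbb T/6}} .
\end{split}
\end{equation}

\section{\label{sec:instab} Instability of static solutions}

Let us call a level surface of $\Phi$ a shell. According to \eqref{metricI}, a shell is timelike when $\sigma>0$, and its radius depends on its proper time $\tau$ through
\begin{equation}
\label{shell}
\Big(\frac{dR}{d\tau}\Big)^2=\frac{p^2}{\sigma}=\frac{q^2}{\sigma}-1 .
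\end{equation}
Apart from $R$, the right hand side involves only $\Phi$, $M$ and $M'$, which are constant on the shell. This is the analogy with the LTB solution. We now show that a static shell always sits at a maximum of its effective potential $-p^2/\sigma$.

\subsection{Static solutions as equilibria}

Take any static vacuum solution \eqref{static}, on an interval where $\Phi$, $d\Phi/dr$ and $B-1$ do not vanish. The last condition holds on a dense subset, since $B\equiv1$ implies $\mathbb T\equiv0$. Write the solution as $R=r(\Phi)$, and read off its function $M(\Phi)$ from \eqref{Mdef}. Eqs.~\eqref{msigma} and \eqref{qp} then define $q$, $\sigma$ and $p^2$ for all $R$.

On the curve $R=r(\Phi)$ we have $q=q_0\equiv1/B-1$, $\sigma=q_0^2$ and $\alpha=A'/(AB)=F/\Gamma$. Comparing \eqref{T} with $(R\sigma)_R=\frac12R^2\mathbb T$ gives $\sigma_R=2\alpha q_0$. Differentiating $X=1+2q+\sigma$ gives $F=q_R+\alpha q_0$, that is $q_R=\alpha$. Therefore $p^2=q^2-\sigma$ has a double zero in $R$ all along the curve. It follows that $(p^2)_\Phi$ vanishes there too, and by \eqref{pder} this derivative equals $2\Gamma D$. In short,
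\begin{equation}
\label{oncurve}
q_R=\alpha,\quad \sigma_R=2\alpha q_0,\quad D=0\quad\text{at }R=r(\Phi).
\end{equation}

At fixed $\Phi$, both $q$ and $\sigma$ are linear combinations of $1/R$ and $R^2$. They are thus completely determined by their values and first derivatives. With
\begin{equation}
x=\frac Rr,\qquad \nu=\frac{r\alpha}{q_0}=-\frac{rA'}{A(B-1)},
\end{equation}
we get
\begin{equation}
\label{qsx}
\begin{split}
q&=\frac{q_0}{3}\Big[\frac{2-\nu}{x}+(1+\nu)x^2\Big],\\
\sigma&=\frac{q_0^2}{3}\Big[\frac{2(1-\nu)}{x}+(1+2\nu)x^2\Big].
\end{split}
\end{equation}
The function $f$ has disappeared. Multiplying out, one verifies that
\begin{equation}
\label{factor}
\begin{split}
p^2&=q_0^2\,\frac{(x-1)^2}{x^2}\,\Pi(x),\\
\Pi&=\Big[\frac{1+\nu}{3}(x^2+x+1)-1\Big]^2+\frac{x(x+2)}{3}.
\end{split}
\end{equation}
The polynomial $\Pi$ is positive for all $x>0$, and $\Pi(1)=1+\nu^2$. Near the equilibrium, the right hand side of \eqref{shell} is therefore $\gamma^2(R-r)^2$ to leading order, with
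\begin{equation}
\label{gamma}
\gamma^2=\frac{1+\nu^2}{r^2}=\frac1{r^2}+\left(\frac{A'}{A(B-1)}\right)^2 .
\end{equation}

\subsection{Exact growing perturbations}

The coordinates $(\Phi,R)$ degenerate on the static solution. To show that small perturbations with this growth rate exist, we construct them in comoving coordinates $(\tau,\Phi)$, keeping $M(\Phi)$ unchanged. Near $x=1$ define the smooth functions
\begin{equation}
\lambda=q_0\sqrt{\sigma/q_0^2},\qquad p=-q_0\,\frac{x-1}{x}\sqrt{\Pi},
\end{equation}
so that $-p/\lambda=\gamma(R-r)+O\big((R-r)^2\big)$.

Let $\zeta(\Phi)$ be any smooth function with compact support in our interval. Let $R(\tau,\Phi)$ solve
\begin{equation}
\label{Rode}
\dot R=-\frac p\lambda,\qquad R(0,\Phi)=r(\Phi)+\epsilon\,\zeta(\Phi),
\end{equation}
where the dot is $\partial/\partial\tau$. Below, $d/d\Phi$ is the derivative at fixed $\tau$. We set $\chi=0$ and
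\begin{equation}
\label{comoving}
\begin{split}
u&=\frac q\lambda\,d\tau+k\,d\Phi,\qquad w=dR-h\,d\Phi,\\
h&=\frac1\Gamma\Big(pk+q\,\frac{dR}{d\Phi}\Big),
\end{split}
\end{equation}
with $k$ determined by the linear equation
\begin{equation}
\label{kode}
\dot k=\frac{d}{d\Phi}\Big(\frac q\lambda\Big)-\frac{q_R\,h+D}{\lambda},\qquad k(0,\Phi)=0 .
\end{equation}
These definitions imply $dR=pu+\Gamma w$, $\rho=h\,d\Phi$ and $\Sigma=(h/\lambda)\,d\tau\wedge d\Phi$. For $\epsilon=0$ we have $\Gamma\neq0$ and $h=q_0B\,dr/d\Phi\neq0$. Hence, on any finite interval of $\tau$ and for small enough $\epsilon$, Eq.~\eqref{comoving} defines a non-degenerate tetrad which is smooth in $\tau$, $\Phi$ and $\epsilon$.

Let us verify the field equations. Where $\epsilon\zeta\neq0$, we have $p\neq0$ and $d\Phi\wedge dR\neq0$, and the relations \eqref{left} hold as before. Since $\Gamma\neq0$, it is enough to check $\mathcal E_u\wedge w=0$. Using $dR\wedge w=h\,d\Phi\wedge w$ and $d\Phi\wedge w=(p/\lambda)\,d\tau\wedge d\Phi$, we find
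\begin{multline*}
\mathcal E_u\wedge w=d\Gamma\wedge w+p\,du+\frac q\Phi\,d\Phi\wedge w\\
=p\Big[\dot k-\frac{d}{d\Phi}\Big(\frac q\lambda\Big)+\frac{q_Rh+D}{\lambda}\Big]d\tau\wedge d\Phi ,
\end{multline*}
which vanishes by \eqref{kode}. The Bianchi identity gives the remaining equations.

On an interval where $\epsilon\zeta=0$, we have $R=r$, $\lambda=q$ and $w=B\,dr$. By \eqref{oncurve}, Eq.~\eqref{kode} becomes $\dot k=-d\ln A/d\Phi$. Thus $u=A\,d(\tau/A)$, and we recover the static solution with $t=\tau/A$. The union of the two regions is dense, so the field equations hold everywhere by continuity.

Differentiating \eqref{Rode} with respect to $\epsilon$ at $\epsilon=0$ gives $\delta R=\zeta e^{\gamma\tau}$ at fixed $\Phi$. Equivalently, at fixed areal radius,
\begin{equation}
\label{modes}
\begin{split}
\delta\mathbb T&=-\frac{d\mathbb T}{dr}\,\zeta\,e^{\gamma At},\\
\delta m&=\frac{r(B-1)}{B^2\Phi}\,\frac{d\Phi}{dr}\,\zeta\,e^{\gamma At},
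\end{split}
\end{equation}
where we have used \eqref{partials}. Both quantities are gauge invariant, and the second one depends on the metric only. We have arrived at our second result.

\emph{For every $f$, every real static spherically symmetric vacuum solution with $f_T\neq0$ and non-constant $f_T$ is linearly unstable. It admits perturbations of arbitrarily small compact radial support which are tangent to families of exact solutions, and which grow in proper time at the rate $\gamma\geq1/r$ of Eq.~\eqref{gamma}.}

The perturbed solution is identical to the static one outside the support of $\zeta$. The result therefore applies to the vacuum exterior of any star, regardless of its interior and of the boundary conditions at infinity.

\subsection{Nonlinear stage and weak fields}

The growth does not saturate. By \eqref{factor}, $x=1$ is the only positive zero of $p^2$, so a displaced shell has no turning point.

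Suppose that $\nu\leq1$, which is true in particular whenever $A'/A\geq0$ and $B>1$, and consider a shell with $\epsilon\zeta<0$. Eq.~\eqref{qsx} gives
\begin{equation*}
3x\,\sigma/q_0^2=2(1-\nu)(1-x^3)+3x^3>0
\end{equation*}
for $0<x\leq1$. The shell thus stays timelike, and $q\neq0$ because $q^2\geq\sigma$. Consequently $d\Phi\wedge u\neq0$, and the solution cannot pass to the other branch. As long as it is smooth near this shell, it is given there by \eqref{solI}, with $y$ finite by \eqref{yI}.

Since $\Pi(0)>0$, the integral of \eqref{shell} converges at $R=0$. The shell would arrive there at the proper time
\begin{equation}
\label{time}
\tau_*=\frac1\gamma\ln\frac1{|\epsilon|}+O(1),\qquad\epsilon\to0 .
\end{equation}
There are only two possibilities. If the shell does reach $R=0$, the component $q/R$ of the contortion \eqref{contortion} diverges. Otherwise $y$ tends to zero earlier, which is the analogue of shell crossing. Then $e_0(\mathbb T)=1/(yf_{TT})$ diverges, and by \eqref{Ew} so does the Levi-Civita curvature component
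\begin{equation*}
\frac1R\,(dp-\Gamma\varpi)(e_0)=-\frac1R\Big(\frac{p}{\Phi y}+F\Big).
\end{equation*}
In either case, initial data which are arbitrarily close to the static ones, together with any finite number of derivatives, do not have a smooth evolution along this shell beyond the time \eqref{time}.

The solutions used in Solar System tests have $A=1-m_0/r+\dots$ and $B=1+m_0/r+\dots$, with the non-constant torsion scalar $\mathbb T\simeq-2m_0^2/r^4$. For them $\nu\to-1$ and
\begin{equation}
\gamma\simeq\frac{\sqrt2}{r}.
\end{equation}
This depends neither on the mass nor on the size of the nonlinear terms in $f$. At one astronomical unit the $e$-folding time is about six minutes. The amplitude of $\delta m$ in \eqref{modes} is proportional to $f_{TT}$, so the metric stays close to the Schwarzschild one until $y$ becomes small. What changes on this time scale is the tetrad and, with it, the whole $f(\mathbb T)$ correction to the metric.

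As an exact example, take the solution of Bahamonde and Camci \cite{Bahamonde:2019jkf} for $f=\mathbb T^n$. It has $rA'/A=4n(n-1)(2n-3)/(4n^2-8n+5)$ and $B=(2n-1)(4n-5)/(4n^2-8n+5)$. This gives $\nu=2(1-n)$ and $\gamma^2r^2=1+4(n-1)^2$.

\section{\label{sec:concl} Conclusions}

We have extended the analysis of Ref.~\cite{GG} from the compatibility of the static equations to the integration of the time-dependent ones. For any $f$, a spherically symmetric vacuum with non-constant $f_T$ either has an extra symmetry or is given by one quadrature with two free functions. The Schwarzschild mass is replaced by an arbitrary function of the torsion scalar, and Birkhoff's theorem does not hold.

The static solutions are unstable equilibria within this larger family. Their $e$-folding time is at most the light-crossing time of the radius, and it cannot be made long by taking $f$ close to a linear function. Bounds on $f$ derived from the static corrections to the Schwarzschild metric therefore refer to a configuration which the theory does not maintain.

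Our classification is local and is restricted to real tetrads in vacuum. The instability result does not cover backgrounds with constant $f_T$ \cite{Ferraro:2011ks}, nor the complex tetrads of Ref.~\cite{BGGSP}, and we have not attempted to continue the solutions past a shell crossing. Whether any of these options leads to viable compact objects remains open.

\end{document}
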